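# A short proof that the local $\mathbb A^1$-degree is the Eisenbud–Khimshiashvili–Levine class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kass and Wickelgren proved that, over any field, the local $\mathbb A^1$-Brouwer degree of a polynomial map with an isolated zero at the origin equals its Eisenbud–Khimshiashvili–Levine class. We give a short proof that treats all fields alike. Both sides satisfy four formal properties, and these properties determine them. The uniqueness argument uses only row operations, generic coefficients, and division with remainder in one variable.

## 1. Introduction

### The theorem

Fix $n\ge1$ and write $x=(x_1,\dots,x_n)$. For a field $k$, let $\mathrm{GW}(k)$ be the Grothendieck group of nondegenerate symmetric bilinear forms over $k$.

Suppose that $f=(f_1,\dots,f_n)\in k[x]^n$ has an isolated zero at the origin, and put $Q_0=k[x]_{(x)}/(f)$. Write $f_i=\sum_j a_{ij}x_j$, and let $E=\det(a_{ij})\in Q_0$. The *EKL class* $w_0(f)\in \mathrm{GW}(k)$ [EL, Kh] is the class of the form $(b,c)\mapsto\varphi(bc)$ on $Q_0$, where $\varphi\colon Q_0\to k$ is any linear map with $\varphi(E)=1$.

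The *local degree* $\deg_0^{\mathbb A^1}(f)$ is Morel's degree of the composite
$$
\mathbb P^n/\mathbb P^{n-1}\to \mathbb P^n/(\mathbb P^n-0)\cong U/(U-0)\xrightarrow{\ f\ }\mathbb A^n/(\mathbb A^n-0)\xleftarrow{\ \simeq\ }\mathbb P^n/\mathbb P^{n-1},
$$
where $U\subset\mathbb A^n$ is a neighbourhood of $0$ containing no other zero of $f$ [KW, §2].

**Theorem 1** (Kass–Wickelgren [KW]). *For every field $k$ and every $f$ as above, $\deg_0^{\mathbb A^1}(f)=w_0(f)$ in $\mathrm{GW}(k)$.*

### Earlier proofs

Kass and Wickelgren use a dimension count to replace $f$ by an endomorphism of $\mathbb P^n$ whose other zeros are étale. Finite fields need an odd-degree extension. They then compute both sides at étale points. The algebraic side uses Galois descent, and the topological side uses the six operations and Hoyois's computation of motivic transfers [Ho]. The theorem was extended to zeros with separable residue field in [BBMMO].

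Bachmann and Wickelgren [BW] gave a second proof, using coherent duality and the motivic spectrum of Hermitian $K$-theory. It covers arbitrary closed points when $\operatorname{char}k\neq2$; see also [BMP].

A third route is through Voevodsky's framed correspondences. Neshitov [Ne] in characteristic zero, and Druzhinin and Kylling [DK] over perfect fields, proved moving lemmas that reduce such correspondences to rational points. The most elementary treatment I know is Ormsby's [Or], whose results imply Theorem 1 for infinite perfect fields of characteristic not $2$. He moves the support into étale position, changes its embedding after adding variables, and applies Cazanave's classification of rational functions [Ca].

### What is new

The contribution of this note is a simpler proof of Theorem 1 for all fields. The main change is to work with *reduced* zeros instead of étale ones, and to eliminate the non-rational ones instead of computing their contributions. Two observations make this possible.

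1. A non-rational closed point of $\mathbb A^n$ lies on a complete intersection curve that is an affine line over a smaller field. Division with remainder on this line lowers the degree of the point (Lemma 4). This replaces the transfer computations of [KW] and the change of embedding and classification theorem used in [Or].
2. If $f$ is perturbed with indeterminate coefficients, the new zeros are reduced, because the equations can be solved for those coefficients (proof of Theorem 2). This replaces the dimension counts and transversality arguments.

The proof uses no transfers, six operations, Hermitian $K$-theory, purity theorem, Bertini theorem or separability argument, and it makes no case distinction on $k$. It also identifies the local degree with the Scheja–Storch form at every isolated zero, including inseparable points in characteristic $2$, which the statements quoted above exclude.

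Several ingredients are borrowed. The systems of §2 are framed correspondences with polynomial equations, and Lemma 3 is a standard move in that theory. Adding monic polynomials from the square of an ideal is Ormsby's "re-topping"; related perturbations appear in [BCRS, KW]. The division step is in the style of Bass and Tate [BT], and one-variable homotopies with fixed leading term are used in [Ne]. The bilinear form in §4 is that of Scheja and Storch [SS].

### Inputs

We use the following standard facts. The first three underlie the definitions of the two sides of Theorem 1.

**(F1)** For every field $k$ there is an isomorphism $\mathrm{GW}(k)\cong\operatorname{End}_{\mathrm{SH}(k)}(\mathbf 1)$ taking $\langle a\rangle$ to the stable class of multiplication by $a$ on $\mathbb A^1/(\mathbb A^1-0)$. See [Mo], and [Ho, §1] for imperfect fields. Morel's degree of an endomorphism of a sphere is the element corresponding to its stable class. Since the $\langle a\rangle$ generate $\mathrm{GW}(k)$, the degree commutes with field extension.

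**(F2)** If an étale map $X'\to X$ of smooth schemes is an isomorphism over a closed subscheme $Z$, then $X'/(X'-Z)\cong X/(X-Z)$ as Nisnevich sheaves. The collapse map $c\colon\mathbb P^n/\mathbb P^{n-1}\to\mathbb P^n/(\mathbb P^n-0)\cong\mathbb A^n/(\mathbb A^n-0)$ is an $\mathbb A^1$-weak equivalence [MV, §3, Lemma 1.6 and Proposition 2.17].

**(F3)** The element $E\in Q_0$ is nonzero and does not depend on the choice of the $a_{ij}$. See [SS], and also [BH, §2.3].

We also need two classical facts about forms. They are proved in the appendix, because they are often stated only in characteristic not $2$.

**(F4)** (Harder) A nondegenerate symmetric bilinear form on a finite free $k[s]$-module has the same class in $\mathrm{GW}(k)$ at $s=0$ and at $s=1$.

**(F5)** The map $\mathrm{GW}(k)\to\mathrm{GW}(k(t_1,\dots,t_m))$ is injective.

## 2. Four properties determine the degree

Let $R$ be a field $k$ or the polynomial ring $k[s]$. A *system* over $R$ is a pair $(f,Z)$, where $f\in R[x]^n$ and $Z$ is an open and closed subscheme of the zero scheme $V(f)\subset\mathbb A^n_R$ that is finite over $R$. A system over $k[s]$ is a *homotopy* between its fibres at $s=0$ and $s=1$.

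A closed subscheme of $\mathbb A^n_R$ with ideal $I$ is open and closed in $V(f)$ if and only if
$$
I=(f)+I^2. \tag{1}
$$
Indeed, a finitely generated ideal of $R[x]/(f)$ equals its square exactly when it is generated by an idempotent.

A *degree function* $d$ assigns an element $d(f,Z)\in\mathrm{GW}(k)$ to every system over every field $k$, subject to the following rules.

- **(A)** $d(f,Z'\sqcup Z'')=d(f,Z')+d(f,Z'')$.
- **(H)** Homotopic systems have the same value.
- **(N)** $d\big((x_1,\dots,x_{n-1},ax_n),\{0\}\big)=\langle a\rangle$ for $a\in k^\times$.
- **(B)** $d$ commutes with field extension.

**Theorem 2.** *There is at most one degree function.*

Let $\delta$ be the difference of two degree functions. It satisfies (A), (H) and (B), and it vanishes on the systems in (N). We must show that $\delta=0$.

An *elementary matrix* is one that differs from the identity in at most one entry, which is off the diagonal.

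**Lemma 3.** *Let $(f,Z)$ be a system over $k$, and let $I$ be the ideal of $Z$. Suppose that $f'\equiv Mf \pmod{I^2}$, where $M$ is a product of elementary matrices over $k[x]$. Then $(f',Z)$ is a system homotopic to $(f,Z)$.*

*Proof.* Multiply the off-diagonal entry of each factor of $M$ by $s$. This gives an invertible matrix $M(s)$ with $M(0)=1$ and $M(1)=M$. The tuple
$$M(s)f+s(f'-Mf)$$
satisfies (1) for the ideal $I[s]$. Together with $Z\times\mathbb A^1$, it is the required homotopy. ∎

**Lemma 4.** *If $(f,Z)$ is a system over an infinite field $K$ and $Z$ is reduced, then $\delta(f,Z)=0$.*

*Proof.* By (A) we may assume that $Z=\operatorname{Spec}\kappa$, where $\kappa=K[x]/\mathfrak m$ is a field. We use induction on $[\kappa:K]$.

*Triangular equations.* Let $\alpha_i\in\kappa$ be the image of $x_i$, and put $K_i=K(\alpha_1,\dots,\alpha_i)$. Lift the minimal polynomial of $\alpha_i$ over $K_{i-1}$ to a polynomial $p_i\in K[x_1,\dots,x_i]$ that is monic in $x_i$. Then
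$$K[x_1,\dots,x_i]/(p_1,\dots,p_i)=K_i,$$
and in particular $\mathfrak m=(p_1,\dots,p_n)$.

Both $f$ and $p$ are bases of the $n$-dimensional $\kappa$-vector space $\mathfrak m/\mathfrak m^2$. The group $\mathrm{SL}_n(\kappa)$ is generated by elementary matrices, and these lift to $K[x]$. So, for any index $r$ that we choose, Lemma 3 allows us to assume that
$$
f=(p_1,\dots,p_{r-1},\,ap_r,\,p_{r+1},\dots,p_n), \tag{2}
$$
where $a\in K[x]$ is any lift of the determinant of the change of basis.

*Rational points.* If $\kappa=K$, take $r=n$, $p_i=x_i-\alpha_i$ and $a\in K^\times$. Replacing each $\alpha_i$ by $s\alpha_i$ gives a homotopy to a system in (N). Hence $\delta(f,Z)=0$.

*A line through the point.* If $\kappa\ne K$, let $r$ be the least index with $K_r=\kappa$, and put $L=K_{r-1}$. Then $[L:K]<[\kappa:K]$. For $j>r$, the polynomial $p_j$ is $x_j$ minus a polynomial in the earlier variables. Therefore
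$$K[x]/(p_j:j\ne r)=L[x_r].$$
For $g\in K[x]$, write $\bar g$ for its image in $L[x_r]$, and write $p^g$ for the tuple $p$ with $p_r$ replaced by $g$. Thus $V(p^g)=\operatorname{Spec}L[x_r]/(\bar g)$. By (2), it suffices to prove that
$$
\delta(p^g,Y)=0\quad\text{for every system of the form }(p^g,Y). \tag{3}
$$

*The whole zero scheme.* Suppose first that $Y=V(p^g)$, so that $\bar g\neq0$. Since $L$ is infinite, we can choose $g'$ such that $\bar g'$ has the same leading term as $\bar g$ and has only simple roots, all in $L$. The polynomial $(1-s)\bar g+s\bar g'$ in $x_r$ has leading coefficient in $L^\times$, so its zero scheme is finite over $K[s]$. Hence $(p^g,V(p^g))$ is homotopic to $(p^{g'},V(p^{g'}))$. The scheme $V(p^{g'})$ is a disjoint union of copies of $\operatorname{Spec}L$. So (3) holds in this case, by (A) and the induction on $[\kappa:K]$.

*Division with remainder.* For general $Y$ we use a second induction, on $\ell=\dim_L\mathcal O(Y)$. The case $\ell=0$ follows from (A).

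Let $\ell>0$, and write $Y=V(\bar q)$ with $\bar q$ of degree $\ell$. By (1), the polynomial $\bar g/\bar q$ is coprime to $\bar q$. Let $\bar u$ be its remainder on division by $\bar q$. For lifts $u,q\in K[x]$ we have
$$g-uq\in(p_j:j\neq r)+(q^2).$$
By Lemma 3 we may therefore replace $g$ by $uq$. Then $V(p^g)=Y\sqcup V(\bar u)$. We have just shown that $\delta$ vanishes on the whole zero scheme. It vanishes on $V(\bar u)$ because $\deg\bar u<\ell$. By (A) it vanishes on $Y$. ∎

*Proof of Theorem 2.* Let $(f,Z)$ be a system over any field $k$, and let $I$ be the ideal of $Z$. Choose generators $g_1,\dots,g_m$ of $I^2$. Since $k[x]/I^2$ is finite-dimensional, $I^2$ contains a monic polynomial $h_i(x_i)$ in each variable. After multiplying by powers of $x_i$, we may assume that all the $h_i$ have the same degree $e$, larger than the degrees of all the $f_i$ and $g_j$.

Take indeterminates $t=(t_{ij})$, put $K=k(t)$, and define
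$$
F_i=f_i+h_i(x_i)+\sum_{j=1}^m t_{ij}\,g_j\qquad(1\le i\le n).
$$
By Lemma 3, $(F,Z_K)$ is a system homotopic to $(f,Z_K)$. Write $V(F)=Z_K\sqcup Y$.

Choose a monic polynomial $q$ of degree $e$ with $e$ distinct roots in $K$. The polynomial $(1-s)F_i+s\,q(x_i)$ is $x_i^e$ plus terms of lower total degree in $x$. So the quotient of $K[s,x]$ by these $n$ polynomials is spanned over $K[s]$ by the monomials with all exponents less than $e$. Thus $(F,V(F))$ is a system, and it is homotopic to one with equations $q(x_1),\dots,q(x_n)$ and reduced zero scheme. Lemma 4 gives
$$\delta(F,V(F))=0.$$

The scheme $Y$ is also reduced. It is covered by the open sets $g_j\ne0$, and the coordinate ring of the $j$-th set is a localization of
$$k[t,x,1/g_j]/(F_1,\dots,F_n).$$
In this ring the equations $F_i=0$ simply solve for $t_{1j},\dots,t_{nj}$. It is therefore a polynomial ring over $k[x,1/g_j]$, so it and all its localizations are reduced. Lemma 4 gives $\delta(F,Y)=0$.

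By (B), (H) and (A), the image of $\delta(f,Z)$ in $\mathrm{GW}(K)$ is
$$\delta(F,Z_K)=\delta(F,V(F))-\delta(F,Y)=0.$$
By (F5), $\delta(f,Z)=0$. ∎

## 3. The $\mathbb A^1$-degree is a degree function

Put $S=\mathbb P^n/\mathbb P^{n-1}$ and $T=\mathbb A^n/(\mathbb A^n-0)$. Given a system $(f,Z)$ over $k$, choose an open set $U\subset\mathbb A^n$ with $U\cap V(f)=Z$. By (F2) there is a map
$$
S\to\mathbb P^n/(\mathbb P^n-Z)\cong U/(U-Z)\xrightarrow{\ f\ }T, \tag{4}
$$
which is unchanged if $U$ is shrunk. Let $D(f,Z)$ be Morel's degree of (4) followed by $c^{-1}\colon T\to S$. If $Z$ is supported at a single point, this is by definition the local degree of $f$ at that point.

**Proposition 5.** *$D$ is a degree function.*

*Proof.* (A) Let $Z=Z'\sqcup Z''$, and choose open sets $U'$ and $U''$ as above for the two pieces. Applying (F2) to $U'\sqcup U''\to\mathbb P^n$ gives
$$\mathbb P^n/(\mathbb P^n-Z)\cong U'/(U'-Z')\ \vee\ U''/(U''-Z'').$$
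The projections to the two summands are the collapse maps to $\mathbb P^n/(\mathbb P^n-Z')$ and $\mathbb P^n/(\mathbb P^n-Z'')$. In $\mathrm{SH}(k)$ a wedge is a direct sum. Hence (4) for $Z$ is stably the sum of the maps (4) for $Z'$ and $Z''$.

(H) For a system over $k[s]$, the scheme $Z$ is finite over $\mathbb A^1$. It is therefore closed in $\mathbb P^n\times\mathbb A^1$, and it misses $\mathbb P^{n-1}\times\mathbb A^1$. Construction (4), with $\mathbb P^n\times\mathbb A^1$ in place of $\mathbb P^n$, gives a map $S\wedge\mathbb A^1_+\to T$. This is an $\mathbb A^1$-homotopy between the maps of the two fibres.

(N) Here (4) is $c$ followed by the automorphism $\operatorname{diag}(1,\dots,1,a)$ of $T$. That automorphism is a suspension of multiplication by $a$ on $\mathbb A^1/(\mathbb A^1-0)$, so it has degree $\langle a\rangle$ by (F1).

(B) Both (4) and Morel's degree commute with field extension. ∎

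## 4. The EKL class extends to a degree function

We recall the Scheja–Storch form and prove the properties we need. Let $(f,Z)$ be a system over $R=k$ or $R=k[s]$, and put $Q=\mathcal O(Z)$.

The $R$-module $Q$ is free. To see this for $R=k[s]$, let $z\in Z$ be a closed point, lying over the maximal ideal $(\pi)$ of $k[s]$. Then $f_1,\dots,f_n,\pi$ is a system of parameters of the regular local ring $\mathcal O_{\mathbb A^{n+1},z}$, and hence a regular sequence. So $\pi$ is not a zero divisor in $Q_z$. Thus the finite $k[s]$-module $Q$ is torsion-free, and hence free.

Define the divided differences
$$
a_{ij}(x,y)=\frac{f_i(y_1,\dots,y_{j-1},x_j,\dots,x_n)-f_i(y_1,\dots,y_j,x_{j+1},\dots,x_n)}{x_j-y_j}.
$$
They satisfy
$$
f_i(x)-f_i(y)=\sum_j a_{ij}(x,y)(x_j-y_j). \tag{5}
$$
Let $\Delta\in Q\otimes_RQ$ be the image of $\det(a_{ij}(x,y))$, with $x$ in the first factor and $y$ in the second. By (5) and Cramer's rule, each $x_j-y_j$ annihilates $\Delta$. Hence $(b\otimes1)\Delta=(1\otimes b)\Delta$ for all $b\in Q$. It follows that
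$$
\Theta\colon\operatorname{Hom}_R(Q,R)\to Q,\qquad \varphi\mapsto(1\otimes\varphi)(\Delta),
$$
is $Q$-linear, where $(b\varphi)(b')=\varphi(bb')$. The construction of $\Theta$ commutes with base change.

Suppose that $R$ is a field and $z\in Z$ is a rational point. Let $\mathrm{ev}_z\colon Q\to R$ be evaluation at $z$. Setting $y=z$ gives
$$
\Theta(\mathrm{ev}_z)=\det\big(a_{ij}(x,z)\big),\qquad f_i=\sum_ja_{ij}(x,z)(x_j-z_j). \tag{6}
$$
So the image of $\Theta(\mathrm{ev}_z)$ in the local ring $Q_z$ is the element $E$ of $f$ at $z$.

**Lemma 6** (Scheja–Storch). *$\Theta$ is an isomorphism.*

*Proof.* The source and target are free of the same rank. It therefore suffices to prove injectivity after every base change to an algebraically closed field.

Over such a field, a nonzero kernel would contain a simple $Q$-submodule. It would then contain a nonzero functional killed by the maximal ideal of some point $z$. Such a functional is a multiple of $\mathrm{ev}_z$. But $\Theta(\mathrm{ev}_z)\neq0$ by (6) and (F3). ∎

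Put $\eta=\Theta^{-1}(1)$. Since $\Theta^{-1}(b)=b\eta$, the symmetric form $(b,b')\mapsto\eta(bb')$ on $Q$ is nondegenerate. For $R=k$, let $W(f,Z)\in\mathrm{GW}(k)$ be its class.

**Proposition 7.** *$W$ is a degree function.*

*Proof.* The form commutes with base change. This gives (B), and together with (F4) it gives (H).

If $Z=Z'\sqcup Z''$, then $Q=Q'\times Q''$. Being $Q$-linear, $\Theta$ is the direct sum of the corresponding maps for $Z'$ and $Z''$. So the form is the orthogonal sum of the two forms, which gives (A).

In (N) we have $Q=k$ and $\Delta=a$, so $W=\langle a^{-1}\rangle=\langle a\rangle$. ∎

## 5. Proof of Theorem 1

Theorem 2 and Propositions 5 and 7 give
$$
D(f,Z)=W(f,Z)\quad\text{for every system over every field.} \tag{7}
$$
In particular, the local degree at any isolated zero is the class of the Scheja–Storch form, whatever the residue field.

Now let $f$ have an isolated zero at the origin, and take $Z=\operatorname{Spec}Q_0$. The left side of (7) is $\deg_0^{\mathbb A^1}(f)$. By (6), $\Theta(\mathrm{ev}_0)=E$, so $\mathrm{ev}_0=E\eta$. Evaluating at $1$ gives $\eta(E)=1$. Thus the right side of (7) is the EKL class computed with $\varphi=\eta$.

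Finally, we check, as in the erratum to [KW], that every $\varphi$ with $\varphi(E)=1$ gives this class. By Lemma 6 we can write $\varphi=u\eta$ with $u\in Q_0$. Then $u(0)=\eta(Eu)=\varphi(E)=1$, so $u-1$ is nilpotent and $1+s(u-1)$ is a unit of $Q_0[s]$. The functional $(1+s(u-1))\eta$ therefore defines a nondegenerate form over $k[s]$. Its fibres at $0$ and $1$ are the forms of $\eta$ and $\varphi$, which have the same class by (F4). ∎

## Appendix. Proofs of (F4) and (F5)

These arguments are classical; compare [La, Ch. VII, §3] and [MH].

Let $H_b$ be the plane with basis $v,w$ and Gram matrix $\begin{pmatrix}0&1\\1&b\end{pmatrix}$. Then $[H_b]=[H_0]$ in $\mathrm{GW}(k)$ for all $b\in k$. Indeed, let $b\neq0$, and let $w'$ be the third basis vector of $H_b\perp\langle-b\rangle$. The vectors $v$ and $w+w'$ span a copy of $H_0$, and comparing determinants shows that its orthogonal complement is $\langle-b\rangle$.

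*Proof of (F4).* Write $\deg$ for the degree of a rational function in $s$, with $\deg0=-\infty$. We first prove Hermite's inequality: if $\beta$ is a $k(s)$-valued symmetric form with nonzero determinant on a free $k[s]$-module $M$ of rank $r\geq1$, then some nonzero $v\in M$ satisfies
$$r\deg\beta(v,v)\le\deg\det\beta.$$

This is clear if $r=1$, or if $\beta(v,v)=0$ for some $v\ne0$. Otherwise choose $v\neq0$ with $\mu=\deg\beta(v,v)$ minimal, which is possible because the values of $\beta$ have a common denominator. This vector is primitive. So the orthogonal projection $M'$ of $M$ to $v^\perp\subset M\otimes k(s)$ is free of rank $r-1$, with determinant $\det\beta/\beta(v,v)$.

Every nonzero $w'\in M'$ lifts to some $w=w'+\lambda v\in M$ with $\deg\lambda<0$. In the equation
$$\beta(w,w)=\beta(w',w')+\lambda^2\beta(v,v),$$
the left side has degree at least $\mu$ and the last term has degree less than $\mu$. Hence $\deg\beta(w',w')\ge\mu$. Induction on $r$ gives $(r-1)\mu\le\deg\det\beta-\mu$, which is the inequality.

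Now let $\beta$ be nondegenerate over $k[s]$, so that $\det\beta\in k^\times$. The inequality gives a primitive vector $v$ with $\beta(v,v)\in k$. If this value is nonzero, $v$ spans a constant orthogonal summand. If it is zero, choose $w$ with $\beta(v,w)=1$; then $v$ and $w$ span an orthogonal summand $H_{b(s)}$. In both cases the summand has the same class at $s=0$ and at $s=1$. Induction on the rank finishes the proof. ∎

*Proof of (F5).* It suffices to adjoin one variable $t$. A nondegenerate form with a totally isotropic subspace $N$ of half its rank is a sum of planes $H_b$: choose $v\in N$ and $w$ with $\beta(v,w)=1$, split off their span, and continue with $N\cap w^\perp$. So the Witt group of $k$ is $\mathrm{GW}(k)/\mathbb Z[H_0]$, and an element of $\mathrm{GW}(k)$ is determined by its rank and its Witt class.

Over any field, each Witt class has a unique anisotropic representative up to isomorphism [MH, Ch. III, (1.7)]. An anisotropic form over $k$ stays anisotropic over $k(t)$, as one sees by clearing denominators and taking leading coefficients. So extension to $k(t)$ is injective on Witt classes. It also preserves rank, and the claim follows. ∎
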